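# Variable-Length Stop-Feedback Coding: The Exact Constant Term

Claude

*Autonomous unpublished manuscript*

## Abstract

Stop feedback is the standard model of rateless transmission, yet the published upper and lower bounds on the logarithm of the largest code size differ by an amount that grows with the average length $N$. This paper determines that logarithm up to a *vanishing* remainder. Consider a discrete memoryless channel with capacity $C$, positive transition probabilities, a unique capacity-achieving input and a non-arithmetic information density. For every fixed error probability $\epsilon\in(0,1)$,
$$\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\log\frac{NC}{1-\epsilon}-\kappa+o(1).$$
The analysis describes the decoder by its *survival process*, in which both length and error probability are linear, and then dualizes the error constraint. The constant $\kappa$ is the value of an optimal stopping problem for a random walk in a known random environment. It is attained by a decoder whose boundary depends on a conditional survival probability and on codeword symbols that have not yet been transmitted. The matching converse covers all codebooks and all randomized decoders. For symmetric channels, $\kappa$ is obtained in closed form.

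## 1 Introduction

In variable-length coding, the receiver decides when it has seen enough channel outputs to decode. Two feedback models have guided the subject. With *full feedback*, each input may depend on all past outputs [3]. With *stop feedback*, the codewords are fixed in advance, and the receiver can only tell the transmitter to stop [2, 10]. The second model describes rateless codes and incremental redundancy.

Let $M^*(N,\epsilon)$ be the largest number of messages in a stop-feedback code with average length at most $N$ and error probability at most $\epsilon$. The classical decoder accumulates the information density $\imath$ of each codeword and stops at a constant threshold:
$$T=\min\Big\{n:\ \max_m\sum_{j\le n}\imath(x_{m,j};Y_j)\ge\gamma\Big\}.$$

**Existing literature.** Polyanskiy, Poor and Verdú [2] combined this decoder with a randomized stop at time zero. Together with their converse, this gives
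$$\frac{NC}{1-\epsilon}-\log N+O(1)\le\log M^*(N,\epsilon)\le\frac{NC}{1-\epsilon}+O(1).$$
For full feedback and positive transition probabilities, Yavas and Tan [4] and Yavas [5] showed that the second-order term is $-(C/C_1)\log N$. Here $C_1>C$ is the largest divergence between two rows of the channel. That converse also applies to stop feedback, where it leaves a gap of order $\log N$.

Converses specific to stop feedback have been developed for restricted decoding times [6], broadcast channels [7] and noisy stop signals [8]. Refined achievability bounds are available for the erasure channel [9] and the Gaussian channel [13]. A related line of work, begun by Forney [10], studies error exponents and their tightness for random ensembles [11, 12]. For fixed-length codes, Moulin [14] bounded the constant term from both sides.

This paper asks for the whole expansion: **what is $\log M^*(N,\epsilon)$ up to $o(1)$, and which decoder attains it?**

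**Methodology.** Our survival-process formulation follows Tajer's treatment of Pollak's change detection problem [1]. There, a stopping rule is replaced by its survival process, the performance constraints become linear, and their multipliers reveal the optimal statistic. The representation of randomized stopping times by such processes is classical [15]. We use this language to state the decoder's problem as a linear program.

The additional difficulty is that the coefficients of the linear program depend on an arbitrary codebook. We remove this dependence by puncturing a small random set of outputs. Puncturing can be made to preserve the average likelihood of the wrong messages while making that of the true message negligible. This leads to a pathwise dual bound, in the spirit of martingale duality for optimal stopping [16]. What remains is an overshoot problem, related to those in Lorden's nearly optimal sequential tests [17].

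**Contributions.** There are four results.

*1. Expansion with a vanishing remainder.* Theorem 6.2 gives the minimum average length up to $o(1)$, for fixed $\epsilon$ and more generally whenever $\log(1/\epsilon)=o(\sqrt{\log M})$.

*2. A converse that is exact in the constant.* No codebook can improve $\kappa$. This includes codebooks that signal an early abort and codebooks that choose their symbols to reduce the overshoot.

*3. Structure of an optimal decoder.* The constant threshold is replaced by a boundary with two corrections. One is the logarithm of a conditional survival probability. The other depends on the future symbols of the candidate codeword.

*4. Explicit solutions.* For symmetric channels, $\kappa$ is an explicit renewal-theoretic constant. For a family of asymmetric binary channels, the use of future symbols strictly improves on that constant.

Section 2 gives the model and Section 3 the linear representation. Section 4 defines $\kappa$. Section 5 develops the converse, and Section 6 presents the decoder and the main theorem. Section 7 treats explicit cases, and Section 8 concludes. Proofs are in the appendices.

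## 2 Model and Notations

Logarithms are natural. Let $W(y|x)$ be a memoryless channel with finite alphabets $\mathcal X,\mathcal Y$ and capacity $C>0$. Let $P$ be a capacity-achieving input distribution and $Q=PW$. Define
$$\imath(x;y)=\log\frac{W(y|x)}{Q(y)},\qquad D_x=\sum_yW(y|x)\,\imath(x;y).$$
Recall that $D_x\le C$, with equality on the support of $P$.

**Assumption 2.1.** *(i) Every $W(y|x)$ is positive. (ii) $P$ is unique. (iii) Under $P\times W$, the variable $\imath(X;Y)$ is not supported on $h\mathbb Z$ for any $h>0$.*

This assumption is in force throughout.

**Definition 2.2** (Stop-feedback code [2]). *The message $\Theta$ is uniform on $\{1,\dots,M\}$. A code consists of common randomness $U$ independent of $\Theta$, codewords $x_m(U)\in\mathcal X^{\mathbb N}$, a stopping time $T\ge0$ of the filtration $\sigma(U,Y^n)$, and an estimate $\hat\Theta(U,Y^T)$. Its error probability is $P_e=\mathbb P(\hat\Theta\ne\Theta)$. We write $\ell^*(M,\epsilon)$ for the infimum of $\mathbb ET$ subject to $P_e\le\epsilon$, and we set $k=\log M$.*

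It is convenient to give every letter the same drift. Put
$$\jmath(x;y)=\imath(x;y)+C-D_x,\qquad B=\max_{x,y}\max\{|\imath(x;y)|,|\jmath(x;y)|\}.$$
For an input sequence $\omega$, let $\mathbb P^\omega$ be the law of the outputs and let $S_n=\sum_{j\le n}\jmath(\omega_j;Y_j)$. Then $S_n-Cn$ has independent, bounded, centered increments, and $e^{-S_n}$ is a supermartingale. Ville's inequality gives
$$\mathbb P^\omega(\Gamma_n\ge a\mid Y^n)\le e^{-a},\qquad\text{where }\Gamma_n=\sup_{j\ge n}(S_n-S_j).\tag{1}$$
The same bound holds at stopping times.

We use the following form of the renewal theorem [18, Ch. 2]. If the inputs are i.i.d. $P$, the overshoot of $S_n$ at the first passage of a level $a$ converges in law as $a\to\infty$. The limit, denoted by $R$, has a density that is positive near zero.

## 3 Survival-Process Representation

Fix a codebook, and let $\mathbb Q$ be the law under which the outputs are i.i.d. $Q$. Define
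$$\Lambda_m(n)=\prod_{j\le n}\frac{W(Y_j|x_{m,j})}{Q(Y_j)},\qquad f_n=\frac1M\sum_m\Lambda_m(n),\qquad g_n=f_n-\frac1M\max_m\Lambda_m(n).$$

**Definition 3.1** (Survival process). *A survival process is a sequence of functions $s_n:\mathcal Y^n\to[0,1]$, $n\ge0$, with $s_n(y^n)\le s_{n-1}(y^{n-1})$ and $s_{-1}=1$.*

Every randomized decoder has the survival process $s_n=\mathbb P(T>n\mid Y^n)$. Conversely, $s$ is realized by $T=\min\{n:s_n(Y^n)\le U_0\}$, where $U_0$ is an independent uniform variable. We use this realization below and consider only processes with $\mathbb ET<\infty$.

For a price $\lambda>0$ on errors, define
$$G(M,\lambda)=\inf_{\text{codebooks}}\ \inf_s\ \sum_{n\ge0}\mathbb E_{\mathbb Q}\big[Cs_nf_n+\lambda(s_{n-1}-s_n)g_n\big].\tag{2}$$
The inner problem is a linear program in $s$.

**Lemma 3.2** (Linear representation). *The sum in (2) equals $C\,\mathbb ET+\lambda P_e$ under maximum-likelihood estimation. Moreover,*
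$$C\ell^*(M,\epsilon)\ge G(M,\lambda)-\lambda\epsilon.\tag{3}$$

*Proof.* See Appendix A.

## 4 The Terminal Stopping Problem

Near the end of a transmission, one more nat of evidence costs one unit of $CT$ and divides the error probability by $e$. After centering, this tradeoff is described by
$$\psi(z)=z+e^{-z}-1.$$
The function $\psi$ is convex, vanishes only at zero, and satisfies $\psi(z)\le z$ for $z\ge0$. A decoder cannot stop exactly at zero, because evidence arrives in jumps. It does, however, know the future symbols of each codeword.

**Definition 4.1** (Terminal value). *For $z\in\mathbb R$ and $\omega\in\mathcal X^{\mathbb N}$, let*
$$u(z,\omega)=\inf_\sigma\mathbb E^\omega\psi(z+S_\sigma),$$
*where $\sigma\ge0$ ranges over the almost surely finite stopping times of the outputs. With $X=(X_1,X_2,\dots)$ i.i.d. $P$, set*
$$\bar u(z)=\mathbb E\,u(z,X),\qquad\kappa=\lim_{z\to-\infty}\bar u(z).\tag{4}$$

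Write $\omega^{(n)}=(\omega_{n+1},\omega_{n+2},\dots)$, and let $z_0>0$ solve $\psi(-z_0)=B$.

**Lemma 4.2** (Structure of the terminal problem).

*(a) On $z\le B$, the function $u(\cdot,\omega)$ takes values in $[0,B]$ and is Lipschitz, uniformly in $\omega$.*

*(b) The difference $u(z,\omega)-\psi(z)$ is nondecreasing in $z$. It vanishes exactly when $z\ge z^*(\omega)$, for some $z^*(\omega)\in[-z_0,0]$. The infimum is attained by*
$$\sigma^*=\min\{n\ge0:z+S_n\ge z^*(\omega^{(n)})\}.$$

*(c) The limit in (4) exists and equals $\mathbb E\,\bar u(R-z_0)$. Moreover, for $\omega=X$, we have $\mathbb E\,e^{-(z+S_{\sigma^*})}\to1$ as $z\to-\infty$.*

*Proof.* See Appendix B.1.

The converse needs a capped, finite-horizon version. Let
$$\psi_K=\min\{\psi,K\},\qquad v_{K,L}(z,\omega)=\min_{\sigma\le L}\mathbb E^\omega\psi_K(z+S_\sigma),\qquad\varepsilon_K=\frac{B(B+2)}K.$$
The value $v_{K,L}$ depends only on the first $L$ letters of $\omega$.

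**Lemma 4.3** (Truncation and self-averaging).

*(a) For $z\le0$ and $K\ge B+3$,*
$$u(z,\omega)-\varepsilon_K\le v_{K,L}(z,\omega)\le u(z,\omega)+K\,\mathbb P^\omega(z+S_n<K+1\text{ for some }n\ge L).$$

*(b) For each $h>0$, as $n\to\infty$,*
$$\sup_{0\le z<h}\Big|\frac1n\sum_{i=1}^nu(z-ih,X)-\kappa\Big|\to0\quad\text{in probability}.$$

*Proof.* See Appendix B.2.

Part (b) is needed because, given the codeword, the walk may live on a lattice whose offset is known to the encoder. It shows that this knowledge does not help.

## 5 Fixed-Price Lower Bound

Throughout this section, $k\to\infty$ and
$$\lambda\ge k+\log k+\kappa,\qquad\log\lambda=o(\sqrt k).\tag{5}$$
All $o(1)$ terms are uniform over codebooks and survival processes. Set
$$b=k+\log\lambda,\quad t=\lfloor\sqrt k\rfloor,\quad n_0=\Big\lfloor\frac{k-k^{2/3}}C\Big\rfloor,\quad\eta=k^{-1/4},\quad\theta=\frac{\sqrt{\log\lambda}}{k^{3/4}}.$$
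Then $\theta^2k\to0$ and $\theta k/\log\lambda\to\infty$. For the transmitted codeword, define its deficiency and its score by
$$\Delta_n=\sum_{j\le n}(C-D_{x_{\Theta,j}}),\qquad J_n=\log\Lambda_\Theta(n)+\Delta_n.$$
Given $\Theta$, the score $J_n$ is the walk $S_n$ of Section 2.

### 5.1 Puncturing and the Cost Coefficients

Let $\Pi$ contain each element of $I=\{t+1,\dots,n_0\}$ with probability $\theta$, independently of everything else. For large $k$,
$$\tilde W(y|x)=\frac{W(y|x)-\theta Q(y)}{1-\theta}$$
is a channel with positive entries. Define $\tilde\Lambda_m(n)$ like $\Lambda_m(n)$, but omit the factors with $j\in\Pi$ and use $\tilde W$ in place of $W$ for $j\in I\setminus\Pi$. Averaging each factor over $\Pi$ gives the exact identity
$$\mathbb E\big[\tilde\Lambda_m(n)\mid\Theta,Y^\infty,U_0\big]=\Lambda_m(n).\tag{6}$$

The objective (2) is linear in $s$, and $s$ does not see $\Theta$ or $\Pi$. Its coefficients can therefore be replaced by ones that involve these variables. Put
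$$O_n=\frac{\sum_{m\ne\Theta}\tilde\Lambda_m(n)}{\Lambda_\Theta(n)},\qquad
c_n=\begin{cases}J_n+\kappa,&n\le n_0,\\[2pt] J_n-b+\dfrac{\lambda}{1+\eta}\min\{\eta,O_n\},&n>n_0.\end{cases}$$

**Lemma 5.1** (Cost coefficients). *Every decoder satisfies $C\,\mathbb ET+\lambda P_e\ge b+\mathbb Ec_T-o(1)$.*

*Proof.* See Appendix C.

### 5.2 A Pathwise Dual Bound

Fix $K\ge B+3$, and define
$$\tilde f_n=\frac1M\sum_m\tilde\Lambda_m(n),\qquad F_n=\min\Big\{e^K,\ \inf_{t\le j\le n}\tilde f_j\Big\}\quad(t\le n\le\infty).$$
The process $\tilde f_n$ is nearly the density of the unpunctured outputs, so it is unlikely to become small. This step uses the fact that the inputs do not depend on past outputs.

**Lemma 5.2** (Lower tail of the punctured density). *For each $H>0$, we have $\mathbb P(F_\infty<e^{-H})\le e^{-H}+o(1)$. Moreover,*
$$\mathbb E[J_T;\,T\le t]+\mathbb E[1+\log F_T;\,T>t]\ge-e^{-K}-o(1).$$

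*Proof.* See Appendix D.

Next, let $b'=b+\log\frac{1-\eta}{1+\eta}$ and $Z_n=J_n-b'-\log F_n$. For $n>t$, define
$$\Psi_n=\begin{cases}\psi_K(Z_n),&\text{if }n>n_0,\ \tilde f_n<e^{2K}\text{ and }\Delta_n<K,\\ K,&\text{otherwise.}\end{cases}$$

**Lemma 5.3** (Pathwise bound). *There is a random variable $\Upsilon\ge0$ with $\mathbb E\Upsilon=o(1)$ such that, for all $n>t$,*
$$c_n\ge1+\log F_n+\Psi_n-\Upsilon.$$

*Proof.* See Appendix E.

### 5.3 The Terminal Phase of an Arbitrary Code

It remains to compare $\Psi_T$ with the terminal problem. An arbitrary codeword need not look i.i.d. near the stopping time. If it does not, however, then either its deficiency or $\tilde f_n$ becomes large.

**Lemma 5.4** (Terminal cost). *For fixed $K\ge B+3$,*
$$\mathbb E[\Psi_T;\,T>t]\ge(\kappa-\varepsilon_K)\,\mathbb P(T>t)-o(1).$$

*Proof.* See Appendix F.

Lemmas 5.2–5.4 give $\mathbb Ec_T\ge\kappa-\varepsilon_K-e^{-K}-o(1)$. Since $K$ can be taken arbitrarily large, Lemma 5.1 yields the converse.

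**Theorem 5.5** (Fixed-price lower bound). *Under (5),*
$$G(M,\lambda)\ge k+\log\lambda+\kappa-o(1).$$

## 6 Structure of an Optimal Decoder and the Exact Expansion

### 6.1 A Survival-Weighted Boundary

A wrong codeword causes an error only if the test of the true codeword survives until the wrong one stops. A candidate that is progressing slowly is unlikely to be outlasted in this way. It can therefore be accepted at a lower level.

To quantify this, let $d(y)=\mathbb E[\imath(X;Y)\mid Y=y]$ and $V_{\rm r}=\mathbb E\operatorname{Var}(\imath(X;Y)\mid Y)$ under $P\times W$. We have $V_{\rm r}>0$, since otherwise positivity would force all rows in the support of $P$ to be equal.

Fix $\delta\in(0,1)$ and a target error probability $\alpha$. Draw the codewords i.i.d. from $P$, and keep $n_0$ as in Section 5. For each codeword $x$, compute
$$\xi=\frac{\sum_{j\le n_0}\big(\imath(x_j;Y_j)-d(Y_j)\big)}{\sqrt{n_0V_{\rm r}}},\qquad q=\max\{\delta,\Phi(\xi)\},$$
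where $\Phi$ is the standard normal distribution function. The number $\Phi(\xi)$ approximates the conditional survival probability just described. With $\beta=k+\log(1/\alpha)+\delta$, set
$$\tau(x)=\inf\Big\{n\ge n_0:\ \sum_{j\le n}\imath(x_j;Y_j)\ge\beta+\log q+z^*(x^{(n)})\Big\}.\tag{7}$$
The decoder stops at $\min_m\tau(x_m)$ and outputs a minimizing message.

**Theorem 6.1** (Achievability). *Let $k\to\infty$ and $\log(1/\alpha)=o(\sqrt k)$. For large $k$, this code has $P_e\le\alpha$ and*
$$C\,\mathbb ET\le k+\log(1/\alpha)-1+\kappa+2\delta+o(1).$$

*Proof.* See Appendix G.

The term $-1$ comes from the survival weight. The same calculation with $q\equiv1$ gives only $-\log2$.

### 6.2 Exact Characterization

The two bounds now meet.

**Theorem 6.2** (Exact expansion). *Suppose Assumption 2.1 holds. Let $k=\log M\to\infty$, and let $\epsilon=\epsilon_M\in(0,1)$ satisfy $\log(1/\epsilon)=o(\sqrt k)$. Then*
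$$C\ell^*(M,\epsilon)=\begin{cases}(1-\epsilon)(k+\log k+\kappa)+o(1),&\epsilon\ge1/k,\\[2pt] k+\log(1/\epsilon)-1+\kappa+o(1),&\epsilon\le1/k.\end{cases}$$
*In particular, for fixed $\epsilon\in(0,1)$ and $N\to\infty$,*
$$\log M^*(N,\epsilon)=\frac{NC}{1-\epsilon}-\log\frac{NC}{1-\epsilon}-\kappa+o(1).$$

*Proof.* See Appendix H.

## 7 The Constant: Explicit Bounds and Exact Solutions

Define $\kappa_0=\mathbb ER+\log\mathbb Ee^{-R}$ and $\imath_{\max}=\max_{x,y}\imath(x;y)$.

**Theorem 7.1** (Evaluation of the constant). *We have $0<\kappa\le\kappa_0\le\imath_{\max}^2/8$. If the law of $\imath(x;Y)$ under $W(\cdot|x)$ is the same for all $x$ in the support of $P$, then $\kappa=\kappa_0$.*

*Proof.* See Appendix I.1.

Let $V=\operatorname{Var}\imath(X;Y)$, and let $S_n$ be the walk with i.i.d. inputs. The classical overshoot formulas [18, Ch. 2] are
$$\mathbb ER=\frac{V+C^2}{2C}-\sum_{n\ge1}\frac{\mathbb ES_n^-}n,\qquad\log\mathbb Ee^{-R}=-\log C-\sum_{n\ge1}\frac{\mathbb Ee^{-S_n^+}}n.$$
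They make $\kappa_0$ explicit.

For example, consider the binary symmetric channel with crossover probability $p\in(0,1/2)$. Assumption 2.1 holds when $\log(2p)/\log(2-2p)$ is irrational, which excludes only countably many $p$. For these channels, $\kappa=\kappa_0<0.061$.

Without symmetry, the dependence of (7) on future symbols can be essential.

**Proposition 7.2** (Strict gain from looking ahead). *Consider the binary channel with $W(1|0)=a$ and $W(1|1)=1/2$. If $a>0$ is sufficiently small and $\log(2a)/\log(2-2a)$ is irrational, then Assumption 2.1 holds and $\kappa<\kappa_0$.*

*Proof.* See Appendix I.2.

## 8 Conclusions

We have determined the fundamental limit of stop-feedback coding up to $o(1)$ under Assumption 2.1. The survival representation makes the decoder's problem linear, and puncturing reduces it, for every codebook, to a single terminal stopping problem. Random codes attain the resulting bound once the threshold is corrected by a survival probability and by a look-ahead term.

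The result does not cover channels with zero transition probabilities, arithmetic information densities or several capacity-achieving inputs. It also gives no rate for the remainder, and it leaves open the range in which $\log(1/\epsilon)$ has order $\sqrt{\log M}$ or more.

## Appendix A: Proof of Lemma 3.2

The law of $Y^n$ has density $f_n$ with respect to $\mathbb Q$, so $\mathbb P(T>n)=\mathbb E_{\mathbb Q}[s_nf_n]$. Given $Y^n$ and $T=n$, message $m$ has posterior probability $\Lambda_m(n)/(Mf_n)$. The smallest conditional error probability is therefore $g_n/f_n$. Summing over $n$ proves the first claim.

For a general code, conditioning on $U$ fixes a codebook and a survival process. The conditional value of $C\,\mathbb ET+\lambda P_e$ is thus at least $G(M,\lambda)$. Averaging over $U$ gives (3). ∎

## Appendix B: The Terminal Stopping Problem

### B.1 Proof of Lemma 4.2

(a) From $z\le B$, stop at the first nonnegative point. That point lies in $[0,B]$, so $u\le B$. For any $\sigma$ and any real $a$,
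$$u(z+a,\omega)\le\mathbb E^\omega\psi(z+S_\sigma)+a+(e^{-a}-1)\,\mathbb E^\omega e^{-(z+S_\sigma)}.\tag{8}$$
Also, $e^{-w}\le2\psi(w)+2$ for all $w$. Taking $\sigma$ nearly optimal in (8) shows that $u(\cdot,\omega)$ is locally Lipschitz on $\mathbb R$, and uniformly Lipschitz on $z\le B$.

(b) We have
$$u(z,\omega)-\psi(z)=\inf_\sigma\big\{\mathbb E^\omega S_\sigma-e^{-z}(1-\mathbb E^\omega e^{-S_\sigma})\big\}.$$
This is nonpositive, and it is nondecreasing in $z$ because $\mathbb E^\omega e^{-S_\sigma}\le1$. By (a), it is negative for $z<-z_0$.

Next, $S_\sigma\ge S_{\sigma\wedge n}-\Gamma_n\mathbf 1\{\sigma>n\}$. By (1), $\mathbb E^\omega S_\sigma\ge-\mathbb P^\omega(\sigma>n)$ for every $n$, so $\mathbb E^\omega S_\sigma\ge0$. Jensen's inequality then gives $u=\psi$ for $z\ge0$. This proves the existence of $z^*(\omega)\in[-z_0,0]$.

Conditioning on the first output gives
$$u(z,\omega)=\min\{\psi(z),\ \mathbb E^\omega u(z+S_1,\omega^{(1)})\}.\tag{9}$$
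Hence $u(z+S_n,\omega^{(n)})$ is a bounded martingale up to the almost surely finite time $\sigma^*$. At that time it equals $\psi(z+S_{\sigma^*})$, so $\sigma^*$ is optimal.

(c) For $z<-z_0$, averaging (9) over $X$ gives $\bar u(z)=\mathbb E\,\bar u(z+S_1)$, because $X^{(1)}$ is independent of $S_1$. Stop the resulting bounded martingale at the first passage of $-z_0$. The renewal theorem and the continuity of $\bar u$ give $\bar u(z)\to\mathbb E\,\bar u(R-z_0)$.

The quantity $\mathbb Ee^{-(z+S_{\sigma^*})}$ is at most $e^{z_0}$. Let $g$ be one of its limit points as $z\to-\infty$. Averaging (8) with $\sigma=\sigma^*$ gives $0\le a+(e^{-a}-1)g$ for every real $a$. This forces $g=1$. ∎

### B.2 Proof of Lemma 4.3

(a) For the upper bound, use $\sigma^*\wedge L$ and note that $\psi(w)\ge K$ when $w\ge K+1$.

For the lower bound, take any $\sigma\le L$, and let $\tau$ be the first time with $z+S_n\ge K$. Modify $\sigma$ in two ways.

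- If $\sigma\ge\tau$, stop at $\tau$. The uncapped cost is at most $K+B$. The original capped cost is at least $K-1-\Gamma_\tau$, whose conditional mean is at least $K-2$ by (1).
- If $\sigma<\tau$ and $\psi(z+S_\sigma)>K$, then $z+S_\sigma<0$. Continue to the next nonnegative point, at a cost of at most $B\le K$.

In all other cases the capped and uncapped costs agree. Thus $u\le\frac{K+B}{K-2}v_{K,L}$, and $u\le B$ gives the claim. These comparisons also show that $u=\lim_K\lim_Lv_{K,L}$ for every $z$, so $u$ and $z^*$ are measurable in $\omega$.

(b) By the Lipschitz property, it suffices to treat a fixed $z$. Let $\zeta_i=u(z-ih,X)-\kappa$, so that $|\zeta_i|\le B$. Fix $\delta>0$, take $i<i'\le n$ with $i'-i\ge\delta n$, and put $L=\lfloor(i+i')h/(2C)\rfloor$. The following estimates are uniform over such pairs.

First, $z-ih+CL\ge\delta nh/2-O(1)$. Part (a) with $K=\sqrt n$, together with Hoeffding's inequality, shows that $\zeta_i$ is within $o(1)$ of a function of $X_1,\dots,X_L$.

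Second, the walk started at $z-i'h$ stays below $-\delta nh/4$ through time $L$ with probability $1-o(1)$, uniformly in the inputs. Apply the martingale of Appendix B.1 at time $\sigma^*\wedge L$ and average over $X^{(L)}$. By (4), this gives $\mathbb E[\zeta_{i'}\mid X_1,\dots,X_L]=o(1)$.

Therefore $\mathbb E\zeta_i\zeta_{i'}=o(1)$. The second moment of $n^{-1}\sum_i\zeta_i$ is then at most $2\delta B^2+o(1)$, and $\delta$ is arbitrary. ∎

## Appendix C: Proof of Lemma 5.1

Optional stopping gives $C\,\mathbb ET=\mathbb EJ_T$. We treat early and late errors separately.

Put $a=k-k^{2/3}/2$. A change of measure to $\mathbb Q$ gives
$$\mathbb P\big(\hat\Theta=\Theta,\ T\le n_0,\ \Lambda_\Theta(T)\le e^a\big)\le e^a/M.$$
Hoeffding's maximal inequality gives $\mathbb P(\max_{n\le n_0}J_n>a)\le e^{-ck^{1/3}}$ for some $c>0$. Since $\log\Lambda_\Theta(n)\le J_n$, a correct decision by time $n_0$ has probability $o(1/k)$.

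The function $\lambda-\log\lambda$ is increasing for $\lambda\ge1$, so (5) implies $\lambda\ge b+\kappa-o(1)$. As $b=O(k)$, it follows that
$$\lambda\,\mathbb P(\hat\Theta\ne\Theta,\,T\le n_0)\ge(b+\kappa)\,\mathbb P(T\le n_0)-o(1).\tag{10}$$

Now let $\pi$ be the posterior at time $T$, so that the conditional error probability is $1-\pi_{\hat\Theta}$. Separating the term $m=\hat\Theta$ gives
$$\sum_m\pi_m\min\Big\{\eta,\frac{1-\pi_m}{\pi_m}\Big\}\le(1+\eta)(1-\pi_{\hat\Theta}).$$
By (6), the average of $O_T$ over $\Pi$ is $(1-\pi_\Theta)/\pi_\Theta$. Since $\min\{\eta,\cdot\}$ is concave,
$$\mathbb E[\min\{\eta,O_T\};\,T>n_0]\le(1+\eta)\,\mathbb P(\hat\Theta\ne\Theta,\,T>n_0).\tag{11}$$
Combining (10), (11) and $C\,\mathbb ET=\mathbb EJ_T$ proves the lemma. ∎

## Appendix D: Proof of Lemma 5.2

Let $\tilde{\mathbb P}$ agree with $\mathbb P$, except that the outputs at times in $I\setminus\Pi$ are generated by $\tilde W$. Since $\sum_yW(y|x)^2/\tilde W(y|x)=1+O(\theta^2)$,
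$$\chi^2:=\tilde{\mathbb E}\Big(\frac{d\mathbb P}{d\tilde{\mathbb P}}-1\Big)^2\le(1+O(\theta^2))^{n_0}-1=o(1).\tag{12}$$
In particular, the two laws are within $o(1)$ in total variation.

Extend $\mathbb Q$ by an independent set $\Pi$ with the same law as before, and let $\mathcal H_n=\sigma(\Pi,(Y_j)_{j\le n,\,j\notin\Pi})$. The codewords are fixed, so $\tilde f_n$ is the density of $\tilde{\mathbb P}$ with respect to $\mathbb Q$ on $\mathcal H_n$. Hence $1/\tilde f_n$ is a $\tilde{\mathbb P}$-martingale. Ville's inequality and (12) give the first claim.

Note that $\tilde f_t=f_t$, and put $\Xi=\log f_t-\inf_{j\ge t}\log\tilde f_j\ge0$. Ville's inequality also gives $\tilde{\mathbb P}(\Xi\ge a\mid\mathcal H_t)\le e^{-a}$. The law of $Y^t$ is the same under both measures, so Cauchy–Schwarz yields
$$\mathbb E[\Xi;\,T>t]=\mathbb E[s_t\Xi]\le\tilde{\mathbb E}[s_t\Xi]+\sqrt{2\chi^2}\le\mathbb P(T>t)+o(1).$$

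On $\{T>t\}$, we have $\log F_T\ge\min\{K,\log f_t\}-\Xi$. Also $\mathbb E[J_n\mid Y^n]\ge\log f_n$, because $\mathbb E[\log(\Lambda_\Theta(n)/f_n)\mid Y^n]$ is the divergence of the posterior from the uniform law.

The left side of the second claim is therefore at least $\mathbb E\min\{K,\log f_{T\wedge t}\}-o(1)$. By Jensen's inequality,
$$\mathbb E\min\{K,\log f_{T\wedge t}\}\ge-\log\big(e^{-K}+\mathbb E[1/f_{T\wedge t}]\big)=-\log(1+e^{-K})\ge-e^{-K}.\qquad∎$$

## Appendix E: Proof of Lemma 5.3

With $\Gamma_n$ defined from the walk $J$ as in (1), set
$$A_0=J_t-\Gamma_t,\qquad A_1=J_{n_0}-\Gamma_{n_0}-b+\frac{\lambda\eta}2,\qquad A_2=J_{n_0}-\log\tilde\Lambda_\Theta(n_0),$$
$$\Upsilon=(b-b')+(2K+1-A_0)^++(2K+1-A_1)^++\big(K+1+\log(\lambda/\eta)-A_2\big)^+.$$
Recall that $\log F_n\le K$ and $\Psi_n\le K$. There are four cases, and in the first three the stated bound on $c_n$ gives the claim directly.

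1. If $t<n\le n_0$, then $c_n\ge A_0$.
2. If $n>n_0$ and $O_n\ge\eta$, then $c_n\ge A_1$.
3. Suppose $n>n_0$ and $\tilde\Lambda_\Theta(n)>\eta M\tilde f_n$. Since $J_n\ge\log\tilde\Lambda_\Theta(n)+A_2$, we get $c_n\ge J_n-b\ge\log F_n+A_2-\log(\lambda/\eta)$.
4. Otherwise, $n>n_0$ and $\eta>O_n\ge(1-\eta)M\tilde f_n/\Lambda_\Theta(n)$.

In the fourth case, put $w=\log\tilde f_n+\Delta_n\ge\log F_n$. Then
$$c_n\ge J_n-b+e^{b'+w-J_n}=b'-b+1+w+\psi(J_n-b'-w).$$
If $\tilde f_n\ge e^{2K}$ or $\Delta_n\ge K$, then $w\ge\log F_n+K$, which suffices. If not, replace $w$ by $\log F_n$, which only decreases the middle expression.

It remains to bound $\mathbb E\Upsilon$. Clearly $b-b'\to0$. We have $\mathbb EJ_t=Ct$, and $\mathbb EJ_{n_0}-b+\lambda\eta/2\ge k^{3/4}/4$ for large $k$. Integrating Hoeffding's bound and (1) shows that the terms with $A_0$ and $A_1$ have vanishing means.

For $A_2$, let $\rho_x=\sum_y\sqrt{W(y|x)Q(y)}$. Given $\Theta$, a position in $I$ that carries the letter $x$ contributes to $\mathbb Ee^{-A_2/2}$ a factor of at most
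$$(1-\theta+\theta\rho_x)\,e^{-(C-D_x)/2}\le e^{-c\theta},\qquad c=\min_x\Big\{1-\rho_x+\frac{C-D_x}2\Big\}.$$
Here $c>0$, since $\rho_x=1$ implies $D_x=0$. The other positions contribute at most one. Using $a^+\le e^{a/2}$, the mean of the last term of $\Upsilon$ is at most
$$\exp\{(K+1+\log(\lambda/\eta))/2-c\theta|I|\}.$$
This tends to zero because $\log(\lambda/\eta)\le2\log\lambda=o(\theta k)$. ∎

## Appendix F: Proof of Lemma 5.4

If $\Delta_{n_0}\ge K$, then $\Psi_T=K\ge\kappa$ on $\{T>t\}$. This condition depends only on $\Theta$. We therefore intersect all events below with $\{\Delta_{n_0}<K\}$. On this event, all but boundedly many of the first $n_0$ letters satisfy $D_x=C$. For each such letter, $\imath(x;\cdot)$ is nonconstant.

Fix $\delta\in(0,1)$ and $H\ge1$, and then a block length $L$ that is large compared with $H$ and $K$. Constants in $O(\cdot)$ depend only on the channel, while $o(1)$ refers to $k\to\infty$ with these parameters fixed.

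Let $n_r=n_0+rL$. Block $r$ consists of the times $n_r+1,\dots,n_{r+1}$, and $\mathbf x_r\in\mathcal X^L$ is the word transmitted in it. Define
$$\rho=\min\{r\ge0:Z_{n_r}\ge-CL\},\qquad d_r=\min_{0\le r'<r}(Z_{n_r}-Z_{n_{r'}}).$$
The index $\rho$ is almost surely finite. For $r\ge1$,
$$\{\rho=r\}=\{-CL\le Z_{n_r}<-CL+d_r\}.\tag{13}$$
Call $r\ge1$ *balanced* if $|d_r-CL|\le2L^{2/3}$.

### F.1 Step 1: Smoothing the block index

Let
$$\mathcal W=\{r:|Cn_r-k|\le H\sqrt k\},\qquad\Omega=\{F_\infty\ge e^{-H},\ \rho\in\mathcal W\}.$$
Then $|\mathcal W|=O(H\sqrt k/L)$, and $0\notin\mathcal W$ for large $k$.

By Kolmogorov's inequality, $|J_n-Cn|\le H\sqrt k/2$ for all $n\le2k/C$, except with probability $O(H^{-2})$. Since $b'-k=o(\sqrt k)$, Lemma 5.2 gives
$$\mathbb P(\Omega^c)\le e^{-H}+O(H^{-2})+o(1).\tag{14}$$

On $\Omega\cap\{\rho=r\}$, the definition of $\rho$ implies
$$-CL-H\le J_{n_r}-b'\le-CL+K+BL.\tag{15}$$
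Given $\Theta$, the variable $J_{n_0}$ has variance of order $k$ and is independent of the later outputs. By the Berry–Esseen theorem, it falls in any given interval of length $O(L)$ with probability $O(L/\sqrt k)$. Hence, for any events $E_r$ determined by $\Theta$ and $(Y_j)_{j>n_0}$,
$$\mathbb P(\Omega\cap E_\rho)\le O(L/\sqrt k)\sum_{r\in\mathcal W}\mathbb P(E_r).\tag{16}$$

### F.2 Step 2: Smoothing the entry level

For each letter $x$ with $D_x=C$, fix two outputs whose information densities differ by some $h_x>0$. Given $\Theta$, choose such a letter $x$ that occurs at least $|I|/(2|\mathcal X|)$ times in $I$.

Let $\Pi^\circ$ be the set of times in $\Pi$ at which $x$ is sent and one of these two outputs is received. Let $\nu$ count the times in $\Pi^\circ$ with the larger information density, and put
$$\mathcal K=\sigma\big(U_0,\Theta,\Pi,\Pi^\circ,(Y_j)_{j\notin\Pi^\circ}\big).$$
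Given $\mathcal K$, the variable $\nu$ is binomial with $|\Pi^\circ|$ trials and a success probability in $(0,1)$ that depends only on $x$. Since $\theta k\to\infty$, its largest atom $p^*$ satisfies $\mathbb Ep^*=o(1)$.

The variables $F_n$, $d_r$ and $\mathbf x_r$, and the event $\{T>t\}$, are $\mathcal K$-measurable. So are $J_n-h_x\nu$ and $Z_n-h_x\nu$ for $n\ge n_0$. By (13), the events $\{\rho=r\}$ place $\nu$ in disjoint $\mathcal K$-measurable intervals of integers.

For balanced $r$, these intervals have $O(L)$ points. The binomial law is unimodal, so flattening it on each of them changes it by $O(Lp^*)$ in total variation. We obtain the following property.

> **(U)** Up to a total-variation error of mean $o(1)$, given $\mathcal K$ and $\rho=r$ with $r$ balanced, $Z_{n_r}$ is uniform on the intersection of a coset of $h_x\mathbb Z$ with $[-CL,-CL+d_r)$.

### F.3 Step 3: Localizing the stopping time

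We discard $\Omega^c$ and three further events.

*Changes in $F$.* Call $r$ *unsteady* if $\log(F_{n_{r-1}}/F_{n_{r+1}})>\delta$. When $F_\infty\ge e^{-H}$, there are at most $2(H+K)/\delta$ unsteady indices, and they are $\mathcal K$-measurable. By (15), $\mathbb P(\Omega,\rho=r\mid\mathcal K)=O(Lp^*)$ for each $r$. So the event that $\Omega$ holds and $\rho$ is unsteady has probability $o(1)$.

*Atypical increments.* Let $E_r$ be the event that, for some $n\ge n_0$,
$$|J_n-J_{n_r}-C(n-n_r)|>(L+|n-n_r|)^{2/3}.$$
Hoeffding's inequality gives
$$\mathbb P(E_r)\le\gamma_L:=4\sum_{j>L}e^{-j^{1/3}/(2B^2)}.$$
By (16), $\mathbb P(\Omega\cap E_\rho)=O(H\gamma_L)$.

Note that $Z_n-J_n$ is nondecreasing, and that $i\mapsto Ci-(L+i)^{2/3}$ is increasing for large $L$. Outside the events discarded so far, it follows that $\rho$ is balanced.

*Entry near an endpoint.* By (U), the event that $\rho$ is balanced and
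$$Z_{n_\rho}\notin[-CL+3L^{2/3},\,-2L^{2/3}]$$
has probability $O(L^{-1/3})+o(1)$.

On what remains, $Z_n\le-L^{2/3}$ for $n_0\le n\le n_\rho$, and $Z_n\ge L^{2/3}$ for $n\ge n_\rho+L$. Therefore
$$\Psi_T<K\quad\Longrightarrow\quad n_\rho<T<n_\rho+L.\tag{17}$$

### F.4 Step 4: The transmitted block is typical

Call a word $\mathbf x\in\mathcal X^L$ *good* if the average of $v_{K,L}(\cdot,\mathbf x)$ is at least $\kappa-\varepsilon_K-\delta$ on every set of the form
$$(z+h_x\mathbb Z)\cap[-CL,-CL+d),\qquad z\in\mathbb R,\quad D_x=C,\quad|d-CL|\le2L^{2/3}.$$
Let $\mathcal B$ be the set of the remaining, *bad*, words. There are finitely many steps $h_x$, so Lemma 4.3 gives $P^L(\mathcal B)\to0$ as $L\to\infty$.

Write $\Delta(\mathbf x)$ for the sum of $C-D_x$ over the letters of $\mathbf x$. We claim that $P^L$ is the only law $\mu$ on $\mathcal X^L$ with $\mu W^L=Q^L$ and $\mathbb E_\mu\Delta\le0$.

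Indeed, each marginal of such a law achieves capacity, so it equals $P$. The rows of $W$ on the support of $P$ are linearly independent, since a dependence would perturb $P$ into a second capacity-achieving law. Their tensor products are then linearly independent as well, which gives $\mu=P^L$.

Thus the maximum of $\mu(\mathcal B)$ under these linear constraints is $P^L(\mathcal B)$. Linear programming duality provides $a\ge0$ and $\varphi:\mathcal Y^L\to\mathbb R$, with mean zero under $Q^L$, such that
$$\mathbf 1_{\mathcal B}(\mathbf x)\le P^L(\mathcal B)+\mathbb E^{\mathbf x}\varphi+a\Delta(\mathbf x)\qquad\text{for all }\mathbf x.\tag{18}$$

Let $\varphi_r$ be the value of $\varphi$ on the outputs of block $r$. By Kolmogorov's inequality, with probability $1-o(1)$, all partial sums of $\mathbb E^{\mathbf x_r}\varphi-\varphi_r$ along $\mathcal W$ are at most $k^{1/3}$. The same holds under $\mathbb Q$ for the partial sums of $\varphi_r$.

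Let $\tau$ be the first time $n$ such that $\tilde f_n<e^{2K}$ and some partial sum of $\varphi_r$ along $\mathcal W$, completed by time $n$, exceeds $k^{1/3}$. This is an $\mathcal H_n$-stopping time, so
$$\tilde{\mathbb P}(\tau<\infty)=\mathbb E_{\mathbb Q}[\tilde f_\tau;\,\tau<\infty]\le e^{2K}\,\mathbb Q(\tau<\infty)=o(1).$$
By (12), $\mathbb P(\tau<\infty)=o(1)$ as well.

Now $\Psi_T<K$ implies $\tilde f_T<e^{2K}$ and $\Delta_T<K$. Sum (18) over the blocks of $\mathcal W$ completed by time $T$. Outside an event of probability $o(1)$, $\Psi_T<K$ then implies that at most
$$N^*=\big\lfloor P^L(\mathcal B)|\mathcal W|+3k^{1/3}\big\rfloor$$
of these blocks are bad.

If, in addition, (17) applies and $\mathbf x_\rho$ is bad, then $\rho$ is one of the first $N^*+1$ bad indices in $\mathcal W$. That set of indices depends only on $\Theta$. By (16), the probability that $\Omega$ holds and $\rho$ belongs to it is at most $O(H)P^L(\mathcal B)+o(1)$. We discard this event and the $o(1)$ events of this step.

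### F.5 Step 5: Comparison with the terminal problem

Let $\sigma=\min\{L,(T-n_\rho)^+\}$, and define
$$\Psi'=\begin{cases}\psi_K(Z_{n_\rho}+J_{n_\rho+\sigma}-J_{n_\rho}),&\text{if }\rho\text{ is balanced and }\mathbf x_\rho\text{ is good},\\K,&\text{otherwise.}\end{cases}$$
The time $n_\rho$ is a stopping time of $\mathcal G_n=\sigma(U_0,\Theta,\Pi,Y^n)$. Both the case distinction and the event $\{T>t\}$ are $\mathcal G_{n_\rho}$-measurable.

Given $\mathcal G_{n_\rho}$, the variable $\sigma$ is a stopping time of the outputs of block $\rho$. In the first case, therefore,
$$\mathbb E[\Psi'\mid\mathcal G_{n_\rho}]\ge v_{K,L}(Z_{n_\rho},\mathbf x_\rho).$$
Property (U) and the definition of a good word give
$$\mathbb E[\Psi';\,T>t]\ge(\kappa-\varepsilon_K-\delta)\,\mathbb P(T>t)-o(1).$$

Let $c_K$ be the Lipschitz constant of $\psi_K$. Outside the discarded events, $\Psi_T\ge\Psi'-c_K\delta$ on $\{T>t\}$. This is immediate if $\Psi_T=K$. Otherwise, $T$ lies in block $\rho$, which is balanced and good, and $\log F$ changes by at most $\delta$ within it.

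Both $\Psi_T$ and $\Psi'$ lie in $[0,K]$. The discarded events have total probability at most
$$e^{-H}+O(H^{-2})+O(H)\big(\gamma_L+P^L(\mathcal B)\big)+O(L^{-1/3})+o(1).$$
Letting $k\to\infty$, then $L\to\infty$, and finally $H\to\infty$ and $\delta\to0$ proves the lemma. ∎

## Appendix G: Proof of Theorem 6.1

In this appendix, for the transmitted codeword $X$, write $\tau=\tau(X)$ and
$$Z_n=\sum_{j\le n}\imath(X_j;Y_j)-\beta-\log q.$$

### G.1 Average length

We have $Z_{n_0}=-k^{2/3}+O_{\mathbb P}(\sqrt k)$, and Hoeffding's inequality gives $\mathbb EZ_{n_0}^+\to0$. After time $n_0$, rule (7) is the rule $\sigma^*$ started at $Z_{n_0}$ in an independent i.i.d. environment. Also, $-z_0\le Z_\tau\le\max\{B,Z_{n_0}\}$. Lemma 4.2 therefore gives
$$\mathbb E\psi(Z_\tau)\to\kappa,\qquad\mathbb Ee^{-Z_\tau}\to1,\qquad\text{and hence}\qquad\mathbb EZ_\tau\to\kappa.\tag{19}$$

By the central limit theorem, $\Phi(\xi)$ is asymptotically uniform, so $\mathbb E\log q\to-1+\delta$. Optional stopping, conditional on the whole codeword, gives
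$$C\,\mathbb ET\le C\,\mathbb E\tau=\beta+\mathbb E\log q+\mathbb EZ_\tau.$$
This is the claimed bound on the length.

### G.2 Error probability

Let $\bar X$ be an independent codeword. Then $P_e\le M\,\mathbb P(\tau(\bar X)\le\tau)$. Since $z^*\le0$, the event $\{\tau\ge n\}$ is contained in the survival event
$$\mathcal S_n=\{Z_j<0\text{ for }n_0\le j<n\}.$$
This event does not involve future symbols of $X$.

Let $\mathbb P'$ be the law under which the triples $(X_j,Y_j,X_j')$ are i.i.d., both $(X_j,Y_j)$ and $(X'_j,Y_j)$ have law $P\times W$, and $X_j,X_j'$ are independent given $Y_j$. Primes denote quantities computed from $X'$.

The law of $(X^n,Y^n,\bar X)$ has density $\exp\{-\sum_{j\le n}\imath(X_j';Y_j)\}$ with respect to the $\mathbb P'$-law of $(X^n,Y^n,X')$. Here $\bar X$ and $X'$ are the entire sequences. Summing over the value of $\tau(\bar X)$ gives
$$P_e\le Me^{-\beta}\,\mathbb E'\Big[\frac{e^{-Z'_{\tau'}}}{q'};\ \mathcal S_{\tau'}\Big].\tag{20}$$
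The integrand is at most $e^{z_0}/\delta$, so events of probability $o(1)$ change the expectation by $o(1)$.

With $\mathbb P'$-probability $1-o(1)$, we have $n_0<\tau'\le n_0+2k^{2/3}/C$. After $n_0$, the difference $Z_n-Z_n'$ has centered i.i.d. increments. Hence
$$Z_{\tau'-1}-Z'_{\tau'-1}=\sqrt{n_0V_{\rm r}}\,(\xi-\xi')+O_{\mathbb P'}(k^{1/3}).$$
On $\mathcal S_{\tau'}$, the left side is at most $z_0+B$. Outside an event of probability $o(1)$, therefore, $\mathcal S_{\tau'}$ implies $\xi\le\xi'+k^{-1/10}$.

Given $(X',Y^\infty)$, the variable $\xi$ is a normalized sum of independent, bounded, centered terms. Its conditional variance tends to one in probability. The Berry–Esseen theorem gives
$$\mathbb P'(\xi\le\xi'+k^{-1/10}\mid X',Y^\infty)=\Phi(\xi')+o_{\mathbb P'}(1)\le q'+o_{\mathbb P'}(1).$$
By (19), the expectation in (20) is at most $1+o(1)$. Thus $P_e\le\alpha e^{-\delta}(1+o(1))\le\alpha$ for large $k$. ∎

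## Appendix H: Proof of Theorem 6.2

Put $\lambda_0=k+\log k+\kappa$.

*Lower bound.* For $\epsilon\ge1/k$, apply (3) and Theorem 5.5 with $\lambda=\lambda_0$. This gives $C\ell^*\ge(1-\epsilon)\lambda_0-o(1)$. For $\epsilon\le1/k$, take $\lambda=\max\{\lambda_0,1/\epsilon\}$. Then $\log\lambda\ge\log(1/\epsilon)$ and $\lambda\epsilon\le1+o(1)$, which gives the second case.

*Upper bound.* For $\epsilon\le1/k$, use Theorem 6.1 with $\alpha=\epsilon$ and let $\delta\to0$. For $\epsilon\ge1/k$, use the randomized stop of [2]. With probability $(1-\epsilon)/(1-1/k)$, run the code with $\alpha=1/k$, and otherwise stop at time zero. The error probability is at most $\epsilon$. Letting $\delta\to0$ gives
$$C\ell^*\le\frac{1-\epsilon}{1-1/k}\big(\lambda_0-1+o(1)\big)=(1-\epsilon)\lambda_0+o(1).$$

For fixed $\epsilon$, the two bounds show that $k^*=\log M^*(N,\epsilon)$ satisfies
$$k^*+\log k^*+\kappa=\frac{NC}{1-\epsilon}+o(1).$$
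Inverting this relation proves the last statement. ∎

## Appendix I: Evaluation of the Constant

### I.1 Proof of Theorem 7.1

As the starting point tends to $-\infty$, the cost of a constant threshold $z^\circ$ tends to $\mathbb E\psi(z^\circ+R)$. The minimum over $z^\circ$ is $\kappa_0$, attained at $z^\circ=\log\mathbb Ee^{-R}$. Hence $\kappa\le\kappa_0$. Since $0\le R\le\imath_{\max}$, Hoeffding's lemma gives $\kappa_0\le\imath_{\max}^2/8$.

The infimum defining $u$ is attained, $\psi$ vanishes only at zero, and the walk takes countably many values. So $\bar u(z)>0$ outside a countable set. As $R$ has a density, Lemma 4.2(c) gives $\kappa>0$.

Under the symmetry hypothesis, the walk has the same independent increments for every input sequence in the support of $P$. Then $z^*$ is constant on these sequences, so a constant threshold is optimal and $\kappa=\kappa_0$. ∎

### I.2 Proof of Proposition 7.2

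The two rows are positive and distinct, so $P$ is unique. The differences $\imath(0;y)-\imath(1;y)$ equal $\log(2-2a)$ and $\log(2a)$, so $\imath$ is non-arithmetic. As $a\to0$, we have $Q\to(4/5,1/5)$, and therefore
$$\imath(0;0)\to\log\tfrac54,\qquad\imath(1;1)\to\log\tfrac52,\qquad aB\to0.$$

Let $z\in[-0.15,-0.14]$, so that $0.010<\psi(z)<0.012$. Recall that $u=\psi$ on $[0,\infty)$. For small $a$, the continuation value in (9) satisfies the following bounds.

- If the next letter is $1$, it is at least $\frac12\psi(z+\imath(1;1))>0.1$. Continuing therefore loses more than $0.08$.
- If the next letter is $0$, it is at most $\psi(z+\imath(0;0))+aB<0.004$. By the monotonicity in Lemma 4.2(b), stopping then loses at least $0.006$ at every $z\le-0.14$.

By (9) and optional stopping, the excess cost of a threshold rule over $\bar u$ is the expected sum of the nonnegative losses of its individual decisions. Let $z^\circ$ be the threshold that attains $\kappa_0$, and send the starting point to $-\infty$.

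If $z^\circ\le-0.145$, the rule stops in $[z^\circ,z^\circ+0.005]$ with probability bounded away from zero. If $z^\circ>-0.145$, the first passage of $-0.15$ lands in $[-0.15,-0.145]$ with probability bounded away from zero, and the rule continues there.

In both cases, the next letter is independent of the past and takes each value with positive probability. The expected loss is therefore bounded away from zero, so $\kappa<\kappa_0$. ∎
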